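# Multi-copy programmable discrimination of general qudit states: the exact asymptotic error

Claude

*Autonomous unpublished manuscript*

**Abstract.** A programmable discriminator receives $n$ copies of each of two unknown states and must decide which of them a further $m$ systems are in. We determine its minimum error probability for mixed states of any finite dimension $d$. For an arbitrary prior and all $n,m$, the error equals the probability that the two states lie within distance $\min(n,m)^{-1/2}$ of each other, up to factors that depend only on $d$. For states of known spectrum, or of known rank and unknown spectrum, we obtain the leading term with its exact coefficient as $n,m\to\infty$ at any relative rate. It is proportional to $(1/n+1/m)^{k/2}$, where $k$ is the number of unknown real parameters. This replaces two laws previously inferred from numerics for qubits with $n=m$. The error of the fully universal machine decays as $n^{-3/2}$ rather than $n^{-1}$, and at known purity $r$ the coefficient of $1/(nr^2)$ depends on $r$.

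## I. Introduction

We often learn to tell two things apart from examples, without ever having a description of either. A programmable discriminator does this for quantum states [1,2]. Two program ports hold copies of two unknown states, a data port holds copies of one of them, and a joint measurement decides which. The basic question is how fast the average error falls as the ports receive more copies.

For pure states the minimum error is known for all numbers of copies and all dimensions [3,4]. Mixed states were first treated by Sentís, Bagan, Calsamiglia and Muñoz-Tapia [3]. They reduced the qubit problem to a sum of small trace norms and found its asymptotics for a single data copy. That regime was developed further in [5–7]; see [8] for a review.

Much less is known when the number of data copies also grows. With $n$ qubits at every port, Ref. [3] fitted the error by $0.882/(nr^2)$ for known purity $r$. For unknown purity it reported a $1/n$ decay, on the basis of data up to $n=26$. To our knowledge no asymptotic formula has been derived for mixed states in this regime, even for qubits. The exponential rates of [4], and those of classical classification theory [9], concern a fixed pair of states and do not give the average error.

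Here we solve this problem in every dimension. The average error comes from the rare pairs of states that are close to each other. We first make this quantitative for an arbitrary prior. We then show that close pairs define a Gaussian discrimination problem, whose solution is a convergent series of finite Helstrom problems. Our main result, Eq. (21), is the exact leading term of the error. It needs only a square-integrable prior density, and this condition is also necessary. Neither smoothness nor unitary invariance of the density is assumed.

Section II deals with arbitrary priors. Section III solves the Gaussian problem, and Sec. IV derives the asymptotic error from it. Sections V and VI apply the result to states of known spectrum and to the fully universal machine. Two technical arguments are given in appendices after the conclusions.

## II. Arbitrary priors

The states $\rho_1,\rho_2$ on $\mathbb C^d$ are drawn independently from a prior $\mu$ and loaded into the program ports $A$ and $C$. The data port $B$ receives either one with probability $1/2$. The machine must therefore distinguish

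$$
\sigma_i=\iint d\mu(\rho_1)\,d\mu(\rho_2)\;\rho_1^{\otimes n}\otimes\rho_i^{\otimes m}\otimes\rho_2^{\otimes n},\qquad i=1,2. \tag{1}
$$

Its minimum error is

$$
P=\tfrac12Q(\sigma_1,\sigma_2),\qquad Q(X,Y)=\inf_{0\le E\le 1}\big[\operatorname{tr}X(1-E)+\operatorname{tr}YE\big]. \tag{2}
$$

We use $Q$ for any positive operators, and traces include integration over classical variables. For finite traces, $Q=\frac12(\operatorname{tr}X+\operatorname{tr}Y-\|X-Y\|_1)$ [10]. By its definition, $Q$ is homogeneous, monotone and superadditive, and no channel decreases it.

We identify a state with the point $\sqrt\rho$ in the Euclidean space of Hermitian matrices, so distances are $h(\rho,\rho')=\|\sqrt\rho-\sqrt{\rho'}\|_2$. The relations $\|\rho-\rho'\|_1\le2h$ and $h^2=2-2\operatorname{tr}\sqrt\rho\sqrt{\rho'}$ give

$$
\|\rho^{\otimes s}-\rho'^{\otimes s}\|_1\le2\sqrt s\,h(\rho,\rho'). \tag{3}
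$$

We also need an estimator with Gaussian tails, which we take from [11]. There is a channel that maps $\rho^{\otimes s}$ to $s$ copies of one uniformly random purification of $\rho$ in $\mathbb C^{d^2}$ [12]. Follow it by the covariant pure-state measurement [13], and let $\hat\rho$ be the marginal of the outcome.

The squared overlap $f$ between outcome and purification has density proportional to $f^s(1-f)^{d^2-2}$. Hence $\mathbb Ef^{-s/2}=\prod_{j=1}^{d^2-1}\frac{s+j}{s/2+j}\le2^{d^2-1}$. Uhlmann's theorem and Hölder's inequality give $f\le\|\sqrt\rho\sqrt{\hat\rho}\|_1^2\le\operatorname{tr}\sqrt\rho\sqrt{\hat\rho}$. By Markov's inequality,

$$
\Pr[h(\hat\rho,\rho)\ge t]\le2^{d^2-1}e^{-st^2/4}. \tag{4}
$$

The relevant feature of the prior is its correlation integral [14],

$$
\mathcal C(t)=(\mu\times\mu)\{h_{12}\le t\},\qquad h_{12}=h(\rho_1,\rho_2).
$$

In this section $\lesssim$ hides constants that depend only on $d$. Partition the Hermitian matrices into cubes $I$ of diameter $t$, so that $\sum_I\mu(I)^2\le\mathcal C(t)$. Each cube has $\lesssim(1+R)^{d^2}$ cubes within distance $Rt$. Using $2\mu(I)\mu(J)\le\mu(I)^2+\mu(J)^2$ we get

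$$
\mathcal C(Rt)\lesssim(1+R)^{d^2}\mathcal C(t). \tag{5}
$$

Set $t=\min(n,m)^{-1/2}$. The *nearest-estimate rule* estimates the three ports separately and chooses the program whose estimate is closer to that of the data. It errs only if some estimate is off by at least $h_{12}/4$. Equations (4) and (5) then give

$$
P\lesssim\sum_{j\ge0}e^{-j^2/64}\,\mathcal C\big((j+1)t\big)\lesssim\mathcal C(t).
$$

For the converse, compare the integrands of $\sigma_1$ and $\sigma_2$. If $m\le n$, leave them as they are, so that they differ only at $B$. If $n<m$, exchange the names of the integration variables in $\sigma_2$, so that they differ only at $A$ and $C$. In both cases Eq. (3) bounds their trace-norm distance by $1$ when $h_{12}\le t/4$. Superadditivity gives $P\ge\mathcal C(t/4)/4$.

With Eq. (5), we conclude that there are positive constants $a_d,b_d$ such that, **for every prior and all $n,m\ge1$,**

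$$
a_d\,\mathcal C\big(\min(n,m)^{-1/2}\big)\le P\le b_d\,\mathcal C\big(\min(n,m)^{-1/2}\big). \tag{6}
$$

The decay exponent is thus half the correlation dimension of the prior, whenever that dimension exists.

## III. The Gaussian machine

To obtain exact coefficients we let the states range over a family $M$ of one of two kinds.

- *Known spectrum.* $M$ consists of all states with given eigenvalues, not all equal. Degenerate and zero eigenvalues are allowed. We set $\ell=0$.
- *Known rank $d_0$.* $M$ consists of all states of rank $d_0$ with distinct nonzero eigenvalues. We set $\ell=d_0-1$. The fully universal case is $d_0=d$.

Let $x\in M$ have eigenvalues $p_1\ge\dots\ge p_d$ and eigenvectors $|a\rangle$. We label by $e=(a,b)$ the $D$ pairs with $p_a>p_b$, and put $\lambda_e=p_b/p_a$. The manifold $M$ has dimension $k=\ell+2D$. Its tangent space $T\cong\mathbb R^k$ at $\sqrt x$ consists of the matrices

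$$
u=u_0+\sum_e\big(u_e|b\rangle\langle a|+\text{h.c.}\big),\qquad |u|^2=|u_0|^2+2\sum_e|u_e|^2 .
$$

Here $u_0$ lies in an $\ell$-dimensional space $T_0$ of real diagonal matrices that are supported on the support of $x$ and orthogonal to $\sqrt x$.

To $u$ we associate a Gaussian state $\Phi_u$ of a classical variable $y\in T_0$ and $D$ bosonic modes, all independent. The variable $y$ is normal, with mean $u_0$ and variance $1/4$ in each coordinate. Mode $e$ is in the thermal state $(1-\lambda_e)\lambda_e^{\hat a^\dagger\hat a}$, displaced to

$$
\langle\hat a_e\rangle=u_e\left(\frac{1+\sqrt{\lambda_e}}{1-\sqrt{\lambda_e}}\right)^{1/2}. \tag{7}
$$

This is the limit model of quantum local asymptotic normality [15,16]. It describes $n$ copies of a state with $\sqrt\rho\approx\sqrt x+u/\sqrt n$.

Fix a ratio $\beta=m/n$, and write

$$
c=\frac1{1+\beta}=\frac n{n+m}.
$$

The Gaussian counterparts of Eq. (1), with a flat prior on a ball of radius $L$, are

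$$
\Gamma_i=\iint_{|u^{(1)}|,|u^{(2)}|\le L}du^{(1)}du^{(2)}\;\Phi_{u^{(1)}}\otimes\Phi_{\sqrt\beta\,u^{(i)}}\otimes\Phi_{u^{(2)}} .
$$

We need $G_x(L)=Q(\Gamma_1,\Gamma_2)$ for large $L$. Let $V_L$ be the volume of the ball of radius $L$ in $\mathbb R^k$.

The three ports have equal covariances. A real orthogonal mixing of them, made with beam splitters on the modes, therefore just mixes their displacements. This device is familiar from the identification of coherent states [17]. We use it to separate the direction $(1,\sqrt\beta,1)$ from its orthogonal plane, which contains the unit vectors

$$
\mathbf e_1=\frac{(\sqrt\beta,-1,0)}{\sqrt{1+\beta}},\qquad \mathbf e_2=\frac{(0,-1,\sqrt\beta)}{\sqrt{1+\beta}},\qquad \mathbf e_1\cdot\mathbf e_2=c .
$$

Put $\bar u=(u^{(1)}+\beta u^{(i)}+u^{(2)})/(2+\beta)$ and $\delta=u^{(1)}-u^{(2)}$, a change of variables with unit Jacobian. The integrand of $\Gamma_i$ becomes $\Phi_{\sqrt{2+\beta}\,\bar u}\otimes\Psi_i(\delta)$. The state $\Psi_i(\delta)$ equals $\Phi_0$ along $\mathbf e_i$, and $\Phi_{\delta/\sqrt{1+c}}$ along the suitably oriented normal to $\mathbf e_i$ in the plane.

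Let $Y_i^R=\int_{|\delta|\le R}\Psi_i(\delta)\,d\delta$ and $Y_i=Y_i^\infty$. Then

$$
V_{L-R}\,Q(Y_1^R,Y_2^R)\le G_x(L)\le V_L\,Q(Y_1,Y_2). \tag{8}
$$

For the upper bound, discard the first tensor factor and use $|\bar u|\le L$. For the lower bound, keep only $|\bar u|\le L-R$ and $|\delta|\le R$, which leaves the same first factor under both hypotheses.

Moreover, $Q(Y_1^R,Y_2^R)$ increases to $Q(Y_1,Y_2)$. To see this, take a weak-$*$ cluster point of the optimal tests as $R\to\infty$. Its error on each truncated pair is at most $\lim_RQ(Y_1^R,Y_2^R)$. By monotone convergence, so is its error on $Y_1,Y_2$. Hence

$$
\lim_{L\to\infty}G_x(L)/V_L=Q(Y_1,Y_2)\equiv K_c(x). \tag{9}
$$

Integrating a state of one mode over all displacements gives $\pi$ times the identity. With Eq. (7) this yields

$$
Y_i=(1+c)^{k/2}\Big(\frac2\pi\Big)^{\ell/2}e^{-2|y_i|^2}\prod_e2\pi(1-\sqrt{\lambda_e})^2\,\lambda_e^{\hat a_{ie}^\dagger\hat a_{ie}},
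$$

where $y_i$ and $\hat a_{ie}$ are the components along $\mathbf e_i$. The classical integration measure is $(1-c^2)^{-\ell/2}dy_1dy_2$.

Both operators conserve the total number $j_e$ of quanta in the two modes labelled $e$. On the block $\mathbf j=(j_e)$, the operator $\prod_e\lambda_e^{\hat a_{ie}^\dagger\hat a_{ie}}$ is the finite matrix

$$
S_i^{\mathbf j}=\bigotimes_e\operatorname{Sym}^{j_e}\Lambda_{ie},\qquad \Lambda_{1e}=\begin{pmatrix}\lambda_e&0\\0&1\end{pmatrix},\qquad \Lambda_{2e}=O\Lambda_{1e}O^T. \tag{10}
$$

Here $O$ is the plane rotation by $\arccos c$, and $\operatorname{Sym}^j\Lambda$ is the restriction of $\Lambda^{\otimes j}$ to the symmetric subspace. Optimizing in each block and for each $y_1,y_2$, we obtain

$$
K_c=\Big(\frac{2\pi}{1-c}\Big)^{k/2}g_c, \tag{11}
$$

$$
g_c(x)=\prod_e\big[(1-c^2)(1-\sqrt{\lambda_e})^2\big]\sum_{\mathbf j\in\mathbb N_0^D}\mathbb E\,Q\big(e^{-Z}S_1^{\mathbf j},\,e^{Z}S_2^{\mathbf j}\big). \tag{12}
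$$

The variable $Z=|y_1|^2-|y_2|^2$ is the difference of two independent Gamma variables of shape $\ell/2$ and unit scale. For $\ell=0$ it vanishes.

The function $g_c$ is bounded above and below uniformly in the spectrum. This follows from

$$
\int_{\mathbb R}\frac{\operatorname{tr}X^{1/2+it}Y^{1/2-it}}{2\cosh\pi t}\,dt\le Q(X,Y)\le\operatorname{tr}\sqrt X\sqrt Y, \tag{13}
$$

valid for positive matrices with powers taken on their supports. The upper bound is from [18]. The lower bound is a variant of the argument of [19]. If $X,Y$ have eigenvalues $x_a,y_b$, the error of a projector $E$ is

$$
\sum_{ab}\Big(x_a|\langle y_b|1-E|x_a\rangle|^2+y_b|\langle y_b|E|x_a\rangle|^2\Big)\ge\sum_{ab}\frac{x_ay_b}{x_a+y_b}|\langle y_b|x_a\rangle|^2 .
$$

The identity $\int e^{itz}dt/\cosh\pi t=1/\cosh(z/2)$ turns the right side into the integral in Eq. (13).

To apply these bounds we use $\sum_j\operatorname{tr}\operatorname{Sym}^jN=1/\det(1-N)$ with $N=\Lambda_{1e}^{1/2+it}\Lambda_{2e}^{1/2-it}$. For $0\le c<1$ one has $\|N\|<1$, independently of $t$, and

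$$
\det(1-N)=(1-c^2)\,|1-\lambda_e^{1/2+it}|^2 .
$$

Replacing $Q(X,Y)$ by $\operatorname{tr}X^{1/2+it}Y^{1/2-it}$ in Eq. (12) therefore gives

$$
(1+4t^2)^{-\ell/2}\prod_e\frac{(1-\sqrt{\lambda_e})^2}{|1-\lambda_e^{1/2+it}|^2}.
$$

This equals $1$ at $t=0$. Writing $1-\lambda^s=s\int_\lambda^1z^{s-1}dz$ shows that each factor of the product is at least $1/(1+4t^2)$. Thus

$$
0<\gamma_k\equiv\int_{\mathbb R}\frac{(1+4t^2)^{-k/2}}{2\cosh\pi t}\,dt\le g_c(x)\le1. \tag{14}
$$

The same majorant shows that the series (12) converges geometrically and is continuous in $c\in[0,1)$. Appendix B shows that it also has a limit $g_1$ as $c\to1$.

## IV. Asymptotic $n\times m\times n$

Let $v$ be the volume that $h$ induces on $M$, and let the prior be $d\mu=w\,dv$. In this section we first suppose that $m/n\to\beta\in(0,\infty)$, and put $\epsilon=n^{-1/2}$.

Write $U(x,t)=\{\rho\in M:h(\rho,x)\le t\}$. We use two geometric facts. First, $v(U(x,t))/V_t\to1$ as $t\to0$, uniformly on compact subsets of $M$. Second, $v(U(x,t))\le\text{const}\cdot t^k$ for all $x$ and $t$, as holds for any $k$-dimensional semialgebraic set [20].

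Let $\sigma_i^{x,L}$ be the integral (1) with both states restricted to $U(x,L\epsilon)$, and let $W(x,L)=Q(\sigma_1^{x,L},\sigma_2^{x,L})$. Appendix A proves that, for almost every $x$,

$$
\epsilon^{-2k}\,W(x,L)\to w(x)^2G_x(L). \tag{15}
$$

We begin with the lower bound, which amounts to telling the machine a small region that contains both states. Take a compact set $F\subset M$. A pair $\rho_1,\rho_2$ contributes to $\sigma_i^{x,L}$ only if $x\in U(\rho_1,L\epsilon)$, so

$$
\int_F\sigma_i^{x,L}\,dv(x)\le(1+o(1))\,V_L\epsilon^k\,\sigma_i .
$$

Superadditivity, Eq. (15) and Fatou's lemma give $\liminf2\epsilon^{-k}P\ge\int_Fw^2G_x(L)\,dv/V_L$. Letting $L\to\infty$ and then $F\uparrow M$, we find

$$
\liminf\,2n^{k/2}P\ge\int_Mw^2K_c\,dv. \tag{16}
$$

We next show that a machine can find such a region by itself at negligible cost. Assume $\|w\|^2\equiv\int w^2dv<\infty$. Fix $\eta\in(0,1)$, a compact set $F\subset M$, and numbers $R>0$ and $L>8R$. Reserve $n'=\lfloor(1-\eta)n\rfloor$ copies at each program port and $\lfloor(1-\eta)m\rfloor$ at the data port. Until Eq. (20), $\epsilon=n'^{-1/2}$, and $\sigma_i^{x,L}$ and $W$ refer to the reserved copies.

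The machine uses the other copies to obtain estimates $x_A,x_B,x_C$. It then takes one of two branches.

1. If $h(x_A,x_C)>6R\epsilon$, or if $x_A$ is farther than $R\epsilon$ from $F$, it uses the nearest-estimate rule.
2. Otherwise it draws $x$ uniformly, with respect to $v$, from $U(x_A,(L-7R)\epsilon)$. It then applies the optimal test for $\sigma_1^{x,L},\sigma_2^{x,L}$ to the reserved copies.

Let $\Delta$ be the largest of the three estimation errors. By Eq. (4), there is an $\alpha>0$, depending on $\eta$ and $\beta$, such that

$$
\Pr[\Delta\ge t\epsilon]\lesssim e^{-\alpha t^2}. \tag{17}
$$

From here on, hidden constants are independent of $n,R,L$ and $F$. For fixed $\alpha'>0$, the volume bound gives $\int e^{-\alpha'h_{12}^2/\epsilon^2}dv(\rho_2)\lesssim\epsilon^k$. Schur's test then gives, for any measurable $H\subset M$,

$$
\int_Hd\mu(\rho_1)\int d\mu(\rho_2)\,e^{-\alpha'h_{12}^2/\epsilon^2}\lesssim\epsilon^k\,\|w1_H\|\,\|w\|. \tag{18}
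$$

We split the errors into three classes.

*Errors with $\Delta>R\epsilon$.* An error in the first branch requires $h_{12}\le4\Delta$. Entering the second branch requires $h_{12}\le6R\epsilon+2\Delta\le8\Delta$. In both cases $2\Delta^2\ge R^2\epsilon^2+h_{12}^2/64$. By Eqs. (17) and (18), these errors contribute $\lesssim\epsilon^ke^{-\alpha R^2/2}\|w\|^2$.

*Errors in the first branch with $\Delta\le R\epsilon$.* Here $h_{12}\le4\Delta$, so $h(x_A,x_C)\le6R\epsilon$. The branch was therefore taken because $x_A$ is far from $F$, which forces $\rho_1\notin F$. By Eqs. (17) and (18), these errors contribute $\lesssim\epsilon^k\|w1_{M\setminus F}\|\,\|w\|$.

*Errors in the second branch with $\Delta\le R\epsilon$.* Both states lie within $7R\epsilon$ of $x_A$, and hence in $U(x,L\epsilon)$. The set from which $x$ is drawn contains $U(z,(L-8R)\epsilon)$ for some $z\in F$. For large $n$ it also lies in a fixed compact neighbourhood $F'$ of $F$. Given the states and the hypothesis, the reserved copies are independent of the estimates. These errors therefore contribute at most

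$$
\frac{1+o(1)}{2V_{L-8R}\,\epsilon^k}\int_{F'}W(x,L)\,dv(x).
$$

We may insert Eq. (15) in the last integral by dominated convergence. Indeed, $\epsilon^{-2k}W\le[\epsilon^{-k}\mu(U(x,L\epsilon))]^2$. On $F'$ this is bounded by a multiple of the squared Hardy–Littlewood maximal function of $w$, which is integrable. Using $G_x(L)\le V_LK_c(x)$ from Eq. (8), we obtain

$$
\limsup\,2\epsilon^{-k}P\le\frac{V_L}{V_{L-8R}}\int_Mw^2K_c\,dv+O\Big(e^{-\alpha R^2/2}\|w\|^2+\|w1_{M\setminus F}\|\,\|w\|\Big). \tag{19}
$$

Now let $L\to\infty$, then $R\to\infty$ and $F\uparrow M$, and finally $\eta\to0$. Together with Eq. (16), this proves

$$
\lim\,2n^{k/2}P=\int_Mw^2K_c\,dv. \tag{20}
$$

We substitute Eq. (11) and use $1/[n(1-c)]=1/n+1/m$. Appendix B removes the restriction on $m/n$, and we arrive at our main result. **For either kind of family $M$ and every prior density with $\int w^2dv<\infty$,**

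$$
\boxed{\;P\simeq\frac12\left[2\pi\Big(\frac1n+\frac1m\Big)\right]^{k/2}\int_Mw^2\,g_{n/(n+m)}\,dv\;} \tag{21}
$$

**with $g_c$ given by Eq. (12).** The symbol $\simeq$ means that the ratio of the two sides tends to $1$ as $\min(n,m)\to\infty$ in any manner. If instead $\int w^2dv=\infty$, the lower bounds and Eq. (14) show that $(1/n+1/m)^{-k/2}P\to\infty$.

## V. States of known spectrum

For a known spectrum and the unitarily invariant prior, $k=2D$ and $w=1/v(M)$. The Hilbert–Schmidt volume of $U(d)$ is $(2\pi)^{d(d+1)/2}/\prod_{a<b}(b-a)$ [21]. We divide it by the volume of the stabilizer of $x$, and note that the orbit map stretches the two directions of the pair $e$ by $\sqrt{p_a}-\sqrt{p_b}$. This gives $v(M)=\prod_e2\pi(\sqrt{p_a}-\sqrt{p_b})^2/(b-a)$, so

$$
P\simeq\Theta\,\Big(\frac1n+\frac1m\Big)^D,\qquad \Theta=\frac{g_c}2\prod_e\frac{b-a}{(\sqrt{p_a}-\sqrt{p_b})^2}. \tag{22}
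$$

The exponent is $D=d-1$ for pure or depolarized pure states, and $D=d(d-1)/2$ for a nondegenerate spectrum.

Elementary bounds on $\Theta$ follow by comparison with classical models. Heterodyning $\Phi_u$ produces a normal vector with mean $u$ and variance $s_e=(1+\sqrt{\lambda_e})^{-2}$ in the two coordinates of $e$. Conversely, $\Phi_u$ is obtained from a normal vector with variances $s_e=\lambda_e(1+\sqrt{\lambda_e})^{-2}$ by preparing coherent states.

For such a classical model, the calculation of Sec. III with $2D$ classical coordinates gives $g=\mathbb Ee^{-|Z|}\prod_e4s_e$, where

$$
\mathbb Ee^{-|Z|}=2\int_0^\infty\frac{z^{D-1}e^{-2z}}{(D-1)!}\,\frac{z^D}{D!}\,dz=4^{-D}\binom{2D}D .
$$

Since channels do not decrease $G_x(L)$, we obtain

$$
\frac12\binom{2D}D\prod_e\frac{(b-a)\,p_b}{(p_a-p_b)^2}\le\Theta\le\frac12\binom{2D}D\prod_e\frac{(b-a)\,p_a}{(p_a-p_b)^2}. \tag{23}
$$

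For qubits of purity (Bloch vector length) $r$ there is one mode, with $\lambda=(1-r)/(1+r)$. Equation (22) becomes

$$
P\simeq\frac{1+c}{(1+r)\,n}\sum_{j=0}^\infty Q(S_1^j,S_2^j). \tag{24}
$$

At $r=1$ the matrices are rank-one projectors whose vectors have overlap $c^j$. For $n=m$ we recover the pure-state result of [3],

$$
P\simeq\frac3{4n}\sum_{j\ge0}\Big(1-\sqrt{1-4^{-j}}\Big)\approx\frac{0.882}n .
$$

For $m/n\to\infty$ the matrices commute, and the sum is $\sum_j(2j+1)\lambda^j=(1+r)/(2r^2)$. Hence $P\simeq1/(2nr^2)$, which extends to mixed states the large-$n$ form of the pure-state value $1/[2(n+1)]$ of [3].

For $n=m$ and any fixed $0<r\le1$, Eq. (23) reads

$$
1-r\le\lim_{n\to\infty}nr^2P\le1+r. \tag{25}
$$

The coefficient of $1/(nr^2)$ thus equals $0.882\ldots$ at $r=1$ and tends to $1$ as $r\to0$. The fit of [3] has the correct order but is not the exact asymptotic law. For $r\le0.11$, Eq. (25) shows that it lies below the true asymptotic minimum.

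## VI. Fully universal machine

If only the rank $d_0$ is known, Eq. (21) applies with $k=2dd_0-d_0^2-1$. If nothing is known, $k=d^2-1$, and $M$ omits only a set of states of zero volume.

In the latter case $v$ is proportional to the Chernoff prior, because the Chernoff metric is $\frac12\|d\sqrt\rho\|_2^2$ [18]. The Bures distance lies between $h/\sqrt2$ and $h$, so the Bures prior has a bounded density $w$. So does the Hilbert–Schmidt prior, because $\sqrt\rho\mapsto\rho$ is Lipschitz. For all three priors, and in every dimension, Eq. (21) gives for $n=m$

$$
P\simeq\frac12\Big(\frac{4\pi}n\Big)^{(d^2-1)/2}\int w^2g_{1/2}\,dv . \tag{26}
$$

For qubits, write $\sqrt\rho=(\cos\chi+\sin\chi\;\hat{\mathbf n}\cdot\vec\sigma)/\sqrt2$, with $r=\sin2\chi$. Integrating over directions, $dv=4\pi\sin^2\chi\,d\chi=\pi(1-\tau)\,dr/\tau$, where $\tau=\sqrt{1-r^2}$. An isotropic prior with purity distribution $f(r)\,dr$ therefore has

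$$
P\simeq\frac{4\sqrt\pi}{n^{3/2}}\int_0^1\frac{\tau(1+\tau)}{r^2}\,f(r)^2\,g_{1/2}(r)\,dr, \tag{27}
$$

provided the integral is finite. Here $g_{1/2}$ is given by Eq. (12) with $\ell=D=1$.

By Eq. (14), the coefficient of $n^{-3/2}$ lies between $4\pi^{3/2}\gamma_3\|w\|^2$ and $4\pi^{3/2}\|w\|^2$. For the three priors of [3] the norms are elementary integrals:

| Prior | $f(r)$ | $\lVert w\rVert^2$ |
|---|---|---|
| Hard sphere | $3r^2$ | $\frac9{16}+\frac6{5\pi}\approx0.944$ |
| Bures | $\frac{4r^2}{\pi\tau}$ | $\frac4{\pi^2}+\frac{16}{3\pi^3}\approx0.577$ |
| Chernoff | $\frac{2(1-\tau)}{(\pi-2)\tau}$ | $\frac2{\pi(\pi-2)}\approx0.558$ |

In each case the error decays as $n^{-3/2}$, so the $1/n$ behaviour reported in [3] does not persist. For large $n$ the fully universal machine errs less often than a machine for any fixed common purity, including pure states. The reason is that two independently drawn mixed qubits must nearly coincide in three parameters, rather than two, to be confused.

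By the Cauchy–Schwarz inequality, the Chernoff prior minimizes $\|w\|$ in every dimension. The prior density that minimizes the full coefficient in Eq. (21) is $w\propto1/g_c$.

## VII. Conclusions

We have found the order of the minimum error of programmable discrimination for every prior and all numbers of copies, Eq. (6). For states of known spectrum or known rank we have found its exact leading term, Eq. (21). The exponent counts the unknown parameters, the prior enters through the square of its density, and the remaining dependence on the states is contained in the bounded function $g_c$. For qubits, Eqs. (24) and (27) replace the numerical laws of [3].

The results hold at fixed dimension and give no rate for the corrections to Eq. (21). Those corrections, and the regime in which $d$ grows with the number of copies, remain open.

## Appendix A: Gaussian limit of the trace norm

Let $x\in M$. Consider finitely many sequences of states with $\sqrt n(\sqrt{\rho_{j,n}}-\sqrt x)\to u_j\in T$, and real numbers $\omega_j$. We show that

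$$
\Big\|\sum_j\omega_j\rho_{j,n}^{\otimes n}\Big\|_1\to\Big\|\sum_j\omega_j\Phi_{u_j}\Big\|_1. \tag{A1}
$$

When the nonzero eigenvalues are distinct, this is a consequence of local asymptotic normality [15,16]. We give a direct proof that also covers degenerate spectra. Its passage from a sequence of tests to a limiting test is in the spirit of the representation theorem of [22].

Regard $\psi=\sqrt x$ as a unit vector in Hilbert–Schmidt space, on which observables act by left multiplication. The complex span $T_{\mathbb C}$ of $T$ is orthogonal to $\psi$. Call a sequence of unit vectors $\phi_n$ *of type* $\xi\in T_{\mathbb C}$ if $\langle\psi,\phi_n\rangle>0$ and $\sqrt n(\phi_n-\psi)\to\xi$. For sequences of types $\xi,\xi'$, splitting off the component along $\psi$ gives

$$
\langle\phi_n,\phi_n'\rangle^n\to e^{\langle\xi,\xi'\rangle-|\xi|^2/2-|\xi'|^2/2}=\langle\Omega(\xi),\Omega(\xi')\rangle, \tag{A2}
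$$

where $\Omega(\xi)$ are the coherent vectors in the Fock space over $T_{\mathbb C}$.

Choose one sequence of each type and call its $n$th tensor power $\Omega_n(\xi)$. By Eq. (A2), any other choice differs by $o(1)$ in norm. In particular, $\rho_{j,n}^{\otimes n}$ has a purification $\Omega_n(u_j)+o(1)$.

Let $X$ range over the real span of the matrices $z|b\rangle\langle a|+\text{h.c.}$, with $p_a>p_b$, and $u_0\psi^{-1}$, with $u_0\in T_0$. The inverse is taken on the support. Both $X\psi$ and $\psi X$ lie in $T_{\mathbb C}$. If $\phi_n$ has type $\xi$, a second-order expansion shows that $\langle\psi,e^{iX/\sqrt n}\phi_n\rangle$ has phase $\operatorname{Re}\langle X\psi,\xi\rangle/n+o(1/n)$. Hence

$$
(e^{iX/\sqrt n})^{\otimes n}\,\Omega_n(\xi)=e^{i\operatorname{Re}\langle X\psi,\xi\rangle}\,\Omega_n(\xi+iX\psi)+o(1). \tag{A3}
$$

This is how the Weyl operator with displacement $iX\psi$ acts on $\Omega(\xi)$. The same holds for right multiplication, with $\psi X$ in place of $X\psi$.

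Let $\hat f_e$ and $\hat f_e'$ annihilate the Fock modes $|b\rangle\langle a|$ and $|a\rangle\langle b|$. The generators of the left and right Weyl operators of the pair $e$ are, respectively, the quadratures of

$$
\hat a_e=\frac{\hat f_e+\sqrt{\lambda_e}\,\hat f_e'^\dagger}{\sqrt{1-\lambda_e}},\qquad \hat a_e'=\frac{\hat f_e'+\sqrt{\lambda_e}\,\hat f_e^\dagger}{\sqrt{1-\lambda_e}} .
$$

These are independent modes, related to $\hat f_e,\hat f_e'$ by two-mode squeezing. For diagonal $X$, both actions are generated by the commuting positions $y=(\hat f+\hat f^\dagger)/2$ of the modes of $T_0$.

The left Weyl operators thus generate the von Neumann algebra $\mathcal N$ of bounded functions of $y$ with values in the operators on the modes $\hat a_e$. The right ones generate its commutant. The restriction of $\Omega(u)$ to $\mathcal N$ is $\Phi_u$, as one sees from its means and covariances.

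For the upper bound in Eq. (A1), let $E_n$ be Hermitian contractions that attain the trace norms on the left. Along any free ultrafilter, the limits of $\langle\Omega_n(\xi),E_n\Omega_n(\xi')\rangle$ define a contraction $E$ on Fock space, by Eq. (A2). Each $E_n$ commutes with right multiplications. By Eq. (A3), $E$ then commutes with the right Weyl operators, so $E\in\mathcal N$. The limit of the trace norms is therefore $\sum_j\omega_j\operatorname{tr}E\Phi_{u_j}$, which is at most the right side of Eq. (A1).

For the lower bound, take the full $C^*$-algebra of the free group with one generator for each $X$. The unitaries in Eq. (A3) define representations $\pi_n$ of it, and the left Weyl operators define a representation $\pi$. By Kaplansky's density theorem, the unit ball of the image of $\pi$ is strongly dense in that of $\mathcal N$. Also, $\pi$ maps the open unit ball onto the open unit ball of its image [23].

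Hence there is a finite linear combination $q$ of group elements, of norm at most $1$, for which $|\sum_j\omega_j\operatorname{tr}\pi(q)\Phi_{u_j}|$ is as close as we wish to the right side of Eq. (A1). The operators $\pi_n(q)$ are contractions, and their expectations converge to those of $\pi(q)$ by Eqs. (A2) and (A3). This proves Eq. (A1). The proof applies unchanged to tensor products over several ports, with one Fock space and one set of generators for each port.

To deduce Eq. (15), let $x$ be a Lebesgue point of $w$. Use orthogonal projection onto $T$ as a chart, so that $\sqrt\rho=\sqrt x+\epsilon u+O(\epsilon^2|u|^2)$. In the coordinate $u$, the restriction of $\epsilon^{-k}\mu$ to $U(x,L\epsilon)$ converges in total variation to $w(x)\,du$ on $|u|\le L$. By Eq. (3), the integrands of $\sigma_i^{x,L}$ are Lipschitz in these coordinates, uniformly in $n$. The integrals can thus be approximated uniformly by finite sums, to which Eq. (A1) applies. At the data port $\sqrt m\,\epsilon\to\sqrt\beta$, which gives the displacement in $\Gamma_i$ and completes the proof.

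## Appendix B: Very unequal numbers of copies

We first show that, as $c\to1$ or equivalently $\beta\to0$,

$$
g_c\to g_1\equiv(2\pi)^{-k/2}\int Q(\Phi_0,\Phi_u)\,du. \tag{B1}
$$

Applying superadditivity to the integrals $\Gamma_i$, and then Eq. (9), gives $\beta^{k/2}K_c\ge\int Q(\Phi_0,\Phi_u)\,du$.

For the reverse bound, heterodyne the program ports and read their classical variables. The outcomes are $\hat u^{(i)}=u^{(i)}+\zeta_i$, where the $\zeta_i$ are independent copies of a centred normal vector $\zeta$ that does not depend on $\beta$. Put $\tilde\Phi_u=\mathbb E\,\Phi_{u-\sqrt\beta\zeta}$. Apply to the data port the Helstrom test for $\tilde\Phi_{\sqrt\beta\hat u^{(1)}}$ against $\tilde\Phi_{\sqrt\beta\hat u^{(2)}}$.

This test is covariant under displacements, so its errors depend only on $u^{(1)}-u^{(2)}$. Integrating over that difference absorbs the shift $\zeta_1-\zeta_2$ and gives

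$$
\beta^{k/2}K_c\le\int Q(\tilde\Phi_0,\tilde\Phi_u)\,du .
$$

Heterodyning bounds the integrand by a Gaussian in $u$, uniformly for $\beta\le1$. By dominated convergence the two bounds meet as $\beta\to0$. Since $\beta^{k/2}K_c=(2\pi/c)^{k/2}g_c$, Eq. (B1) follows, and Eq. (14) extends to $c=1$.

Define $I(c)=\frac12(2\pi)^{k/2}\int w^2g_c\,dv$. For $w\in L^2$ it is positive and continuous on $[0,1]$, by Eq. (14) and dominated convergence. By passing to subsequences, Eq. (21) reduces to the statement

$$
(1/n+1/m)^{-k/2}P\to I(c)\quad\text{whenever } n/(n+m)\to c\in[0,1].
$$

Section IV proves this for $0<c<1$. The upper bounds at the endpoints follow because copies can be discarded. If $c=0$, then $\limsup n^{k/2}P\le(1-c')^{-k/2}I(c')$ for every $c'\in(0,1)$, and we let $c'\to0$. If $c=1$, then $\limsup m^{k/2}P\le c'^{-k/2}I(c')$, and we let $c'\to1$.

For the lower bound at $c=1$, reveal both program states. This gives $2P\ge\iint Q(\rho_1^{\otimes m},\rho_2^{\otimes m})\,d\mu\,d\mu$. Restrict $\rho_2$ to $U(\rho_1,R/\sqrt m)$, apply Appendix A and Fatou's lemma, and let $R\to\infty$. The result is $\liminf m^{k/2}P\ge I(1)$.

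For the lower bound at $c=0$, reveal the data state $x$. With $\bar\rho=\int\rho^{\otimes n}d\mu$, superadditivity gives

$$
2P\ge\int d\mu(x)\,Q\big(x^{\otimes n}\otimes\bar\rho,\ \bar\rho\otimes x^{\otimes n}\big).
$$

Restrict the integral in $\bar\rho$ to $U(x,R/\sqrt n)$. Appendix A and Fatou's lemma yield

$$
\liminf\,2n^{k/2}P\ge\int w^2\,Q\big(\Phi_0\otimes\Phi^R,\ \Phi^R\otimes\Phi_0\big)\,dv,\qquad \Phi^R=\int_{|u|\le R}\Phi_u\,du .
$$

These two operators are $Y_1^R,Y_2^R$ at $c=0$. Letting $R\to\infty$ as in Sec. III gives $\liminf n^{k/2}P\ge I(0)$. Neither lower bound uses $w\in L^2$.
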